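\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\Var}{Var}

\title{Bounded solutions to the $p$-adic string equation\\
and to convolution equations\\ with totally positive kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
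A spatially homogeneous tachyon field of the open $p$-adic string obeys
\[
\varphi(t)^p=\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-(t-s)^2}\varphi(s)\,ds\ .
\]
We determine all bounded continuous solutions. For odd $p$ they are the three vacua and, up to sign and translation, one kink and one oscillation of each period. For even $p$ there are only the two vacua, but we construct uncountably many solutions with jumps which connect them. This answers questions of Moeller and Zwiebach and of Vladimirov and Volovich. The main step is a theorem on the zeros of convolutions which allows for infinitely many sign changes. It implies that a bounded solution of $u=K*f(u)$ is determined by $u(0)$ and $u'(0)$ whenever $f$ is non-decreasing and $K$ is an even P\'olya frequency density with exponentially decaying Fourier transform.
\end{abstract}

\newpage
{\small\tableofcontents}
\newpage

\section{Introduction and summary}

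This paper is about the bounded solutions of two nonlinear integral equations on the real line. One is the equation of motion of the $p$-adic string, which was derived in \cite{BFOW} and is the standard example of a dynamical equation with infinitely many time derivatives. The other is a general convolution equation with a monotone nonlinearity. Although both have infinite order, their bounded continuous solutions turn out to behave like those of a second order ordinary differential equation.

We begin with the equations and our theorems. We then recall which questions had been left open and explain the idea of the proof.

\subsubsection*{Main results}

\begin{notation}~
\begin{itemize}[leftmargin=1em]
\item Functions are real-valued on $\R$, apart from Fourier transforms, for which our convention is $\hat F(k)=\int F(x)e^{-ikx}dx$. Convolution is denoted by $*$.
\item We fix an integer $p\ge2$ and put $G(t)=\pi^{-1/2}e^{-t^2}$.
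\item A \textsl{bounded solution} of an integral equation is a bounded measurable function which satisfies it at every point of $\R$.
\end{itemize}
\end{notation}

After a rescaling of time, the equation of motion $p^{\frac12\partial_t^2}\Phi=\Phi^p$ takes the form
\begin{equation}\label{P}
\varphi^p=G*\varphi\ .\tag{P}
\end{equation}
Its constant solutions, or vacua, are $0$ and $1$, and also $-1$ if $p$ is odd. The two parities lead to very different answers.

\begin{theorem}\label{thm-odd}
Let $p$ be odd. For each $L\in(0,\infty]$ there is exactly one bounded solution $\varphi_L$ of \eqref{P} which is odd, positive on $(0,L)$ and, if $L<\infty$, periodic with period $2L$. Moreover:
\begin{enumerate}[label=\roman*)]
\item Every non-constant bounded solution of \eqref{P} equals $\pm\varphi_L(t-t_0)$ for some $L\in(0,\infty]$ and $t_0\in\R$.
\item $\varphi_\infty$ increases strictly from $-1$ to $1$.
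\item The amplitude $A(L)=\max\varphi_L$ is an increasing homeomorphism from $(0,\infty)$ to $(0,1)$, and
\begin{equation}\label{amplitude}
e^{-\pi^2/4L^2}\ \le\ A(L)^{p-1}\ \le\ \tfrac4\pi\,e^{-\pi^2/4L^2}\ .
\end{equation}
\end{enumerate}
\end{theorem}

In particular, the solution with limits $-1$ and $1$ is unique up to translation. No non-constant bounded solution has the same limit at both ends, and none tends to the vacuum $0$ at either end.

\begin{theorem}\label{thm-even}
Let $p$ be even.
\begin{enumerate}[label=\roman*)]
\item The only bounded continuous solutions of \eqref{P} are $0$ and $1$.
\item There are uncountably many bounded solutions, no two of them translates of each other, with
\begin{equation}\label{bvp}
\lim_{t\to-\infty}\varphi(t)=0\ ,\qquad\lim_{t\to\infty}\varphi(t)=1\ ,
\end{equation}
which are real analytic apart from a locally finite set of jumps.
\end{enumerate}
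\end{theorem}

We now turn to the general equation. The kernels we can treat are the following.

\begin{definition}\label{def-adm}
A continuous probability density $K$ on $\R$ is \textsl{admissible} if $\hat K=1/P$, where
\begin{equation}\label{Pdef}
P(k)=e^{\gamma k^2}\prod_j\Big(1+\frac{k^2}{a_j^2}\Big)\ ,\qquad
\gamma\ge0\ ,\quad a_j>0\ ,\quad V:=\gamma+\sum_ja_j^{-2}<\infty\ ,
\end{equation}
and if $P(k)\ge c\,e^{\eps|k|}$ for some $c,\eps>0$. The product may be empty, finite or infinite.
\end{definition}

By \cite{Schoenberg}, condition \eqref{Pdef} describes exactly the even P\'olya frequency densities, that is, those for which $K(x-y)$ is totally positive. The lower bound on $P$ makes $K$ analytic. Examples of admissible kernels are $G$ and $1/(\pi\cosh x)$.

\begin{theorem}\label{thm-general}
Let $K$ be admissible and let $f:\R\to\R$ be non-decreasing. The bounded solutions of
\begin{equation}\label{C}
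u=K*f(u)\tag{C}
\end{equation}
are real analytic and have the following properties.
\begin{enumerate}[label=\roman*)]
\item If $u(x_0)=v(x_0)$ and $u'(x_0)=v'(x_0)$ for two bounded solutions $u,v$ and some $x_0$, then $u=v$.
\item A bounded solution is even about each of its critical points. If it is not constant, it is strictly monotone, or has exactly one critical point, or is periodic with exactly two critical points per minimal period.
\end{enumerate}
\end{theorem}

No continuity of $f$ is required. The theorem thus covers, for instance, the stationary neural field equation of \cite{Amari} with Gaussian coupling and a sigmoid or step firing rate.

We record two consequences. The first concerns $p$-adic fields which depend on one space coordinate instead of time. Their equation of motion, in integral form, is $\psi=G*\psi^p$.

\begin{corollary}\label{cor-static}
A bounded solution of $\psi=G*\psi^p$ is constant, or periodic, or equal up to sign and translation to the soliton
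$p^{1/(2p-2)}e^{-(1-1/p)x^2}$ of \cite{BFOW}.
\end{corollary}

The periodic solutions are those studied in \cite{BCK}. The second consequence concerns equations with an imaginary shift. There a linear term can be moved between the kernel and the nonlinearity, so the latter need not be monotone.

\begin{corollary}\label{cor-shift}
Let $h:\R\to\R$ be continuous, and suppose that $h(u)-du$ is non-decreasing for some $d\in(-2,2)$. Consider the solutions of
\[
u(x+i)+u(x-i)=h(u(x))\ ,\qquad x\in\R\ ,
\]
which are bounded and continuous for $|\mathrm{Im}\,z|\le1$, analytic in the interior and real on $\R$. Statements i) and ii) of Theorem~\ref{thm-general} hold for these solutions.
\end{corollary}

\begin{remark}~
\begin{enumerate}[label=\roman*)]
\item Boundedness cannot be dropped from Theorem~\ref{thm-general}. Already $u=G*u$ has the infinitely many independent solutions $e^{ax}\cos(ax)$ with $a^2\in4\pi\mathbb Z_{\ge0}$, see \cite[\S6]{V05}.
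\item We will see that the zeros of $\varphi_L^{\,p}$ are simple, so $\varphi_L$ is not differentiable there. Hence for every $p$ the vacua are the only bounded real analytic solutions of \eqref{P}.
\end{enumerate}
\end{remark}

\subsubsection*{Background on the $p$-adic string equation}

For odd $p$ a kink was found numerically in \cite{BFOW}. Moeller and Zwiebach \cite{MZ} studied \eqref{P} as a model of tachyon rolling in string field theory. For odd $p$ they found oscillations about $\varphi=0$ by series expansions and numerics, with a relation between amplitude and frequency which \eqref{amplitude} makes rigorous. They excluded monotone motion from $1$ to $0$ and, for even $p$, lumps with a single turning point. For even $p$ they found no oscillations of constant amplitude and noted that a proof of non-existence was missing. They also asked whether the consistent initial data form a finite-dimensional family \cite[Sec.\,1,\,2.3]{MZ}. Lumps in time were considered unlikely in \cite{MS}.

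Vladimirov and Volovich \cite{VV} proved the existence of the kink for odd $p$. They left open its uniqueness and the existence of further bounded solutions. They also asked whether there are real analytic solutions and, for even $p$, discontinuous ones \cite[Sec.\,4]{VV}. Their non-existence theorem for \eqref{bvp} assumes $\varphi\ge0$, and \cite[\S1]{V05} again lists the solvability of \eqref{bvp} for even $p$, the occurrence of jumps and uniqueness up to translation as open. The papers \cite{V05,V11,V13} restrict the number and multiplicities of the zeros which a solution could have. Khachatryan \cite{Kh1,Kh2} extended the existence theory to other kernels and nonlinearities and obtained uniqueness in restricted classes of functions. All uniqueness results we know of prescribe the sign of the solution in advance.

\medskip

The difficulty lies in solutions which may change sign infinitely often. Suppose that $w=K*g$ vanishes on the set $Z$ of sign changes of $g$. If $Z$ is finite, the classical variation diminishing property \cite{Schoenberg,Karlin} shows that $w$ has no further zeros and that all its zeros are simple. This is the mechanism behind the oscillation theorems of Gantmacher and Krein \cite{GK}. For infinite $Z$, counting zeros gives no information.

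We replace the count by an inequality. Since $w$ vanishes on $Z$, the integral $w(x)=\int K(x-y)g(y)\,dy$ is unchanged if we subtract from $K(x-y)$ a linear combination of the functions $K(z-y)$, $z\in Z$. We choose it by orthogonal projection in the Hilbert space with reproducing kernel $K$. Total positivity gives the new integrand a fixed sign on a large interval, and the Hilbert space structure gives convergence as the interval grows. The contribution from outside the interval is controlled by an estimate which does not depend on the number or spacing of the points in $Z$. This uniformity matters, because the period of $\varphi_L$ tends to zero with its amplitude.

\subsubsection*{Structure of paper}

Section~\ref{sec-zeros} contains the result on zeros, Proposition~\ref{prop-zeros}. Section~\ref{sec-sign} treats solutions of \eqref{P} whose sign is prescribed, by means of fixed point theorems. The two are combined in Section~\ref{sec-class} to prove the results stated above. Section~\ref{sec-outlook} lists some remaining problems. The appendix extends one lemma from Gaussian to general admissible kernels and is not needed for the $p$-adic string.

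\section{Zeros of a convolution with prescribed sign changes}\label{sec-zeros}

Throughout this section $K$ is admissible. Our aim is the following statement.

\begin{proposition}\label{prop-zeros}
Let $Z\subset\R$ be locally finite, and let $s:\R\setminus Z\to\{\pm1\}$ be locally constant and change sign at every point of $Z$. Let $g\in L^\infty(\R)$ be non-zero with $sg\ge0$ almost everywhere. If $w=K*g$ vanishes on $Z$, then
\[
s(x)w(x)>0\quad\text{for all }x\notin Z\ ,\qquad w'(z)\ne0\quad\text{for all }z\in Z\ .
\]
\end{proposition}

The proof is given in Section~\ref{sec-proof-zeros}, after three preparatory steps.

\subsection{The kernels $K_Z$}\label{sec-KZ}

By \eqref{Pdef}, the function $P$ is even, increases on $[0,\infty)$ and satisfies
\begin{equation}\label{logP}
|(\log P)'(k)|\le2V|k|\ ,\qquad|(\log P)''(k)|\le2V\ .
\end{equation}
Hence $\hat K$, $\hat K'$ and $\hat K''$ are bounded by $C(1+k^2)/P(k)$. Two integrations by parts show that $K$ extends analytically to a strip, with $|K(x+iy)|\le C/(1+x^2)$ for $|y|\le\eps/2$. For $g\in L^\infty$ the function $K*g$ is therefore real analytic, and each of its derivatives is bounded.

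If $K*g=0$ then $g=0$. Indeed, every $\chi$ with $\hat\chi\in C_c^\infty$ equals $K*\chi_1$ for a Schwartz function $\chi_1$, so $\int g\chi=\int(K*g)\chi_1=0$, and such $\chi$ are dense in $L^1$.

Let $\Hs$ be the real Hilbert space of all $F\in L^2(\R)$ with
\[
\|F\|^2=\frac1{2\pi}\int|\hat F(k)|^2P(k)\,dk<\infty\ .
\]
Its elements are real analytic and tend to $0$ at $\pm\infty$. It has the reproducing kernel $K(x-y)$ in the sense of \cite{Aronszajn}, that is,
\[
F(x)=\langle F,K(\cdot-x)\rangle\ ,\qquad\text{and so}\qquad\sup|F|\le K(0)^{1/2}\|F\|\ .
\]
The functionals $F\mapsto F'(x)$ are continuous as well.

For $Z\subset\R$ let $\Hs_Z$ be the closed subspace of functions which vanish on $Z$, and let $K_Z(x,\cdot)$ be the orthogonal projection of $K(\cdot-x)$ to $\Hs_Z$. Then $K_Z$ is the reproducing kernel of $\Hs_Z$, and in particular it is symmetric. If $Z$ is finite,
\begin{equation}\label{KZfinite}
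K_Z(x,y)=K(y-x)-\sum_{z\in Z}\alpha_zK(y-z)\ ,
\end{equation}
where the $\alpha_z$ are determined by the condition that the right hand side vanishes for $y\in Z$. The matrix $(K(z-z'))_{z,z'\in Z}$ of this linear system is invertible because $\hat K>0$.

\subsection{Finite sets of nodes}

For a non-negative function $\ell$ we write $\Var\ell$ for the variance of the probability density $\ell/\int\ell$. Among densities with a given upper bound, the uniform one has the smallest variance. Hence
\begin{equation}\label{var-sup}
\int\ell\ \le\ \sqrt{12\Var\ell}\ \sup\ell\ .
\end{equation}

\begin{lemma}\label{lem-finite}
Let $Z$ be finite and non-empty, $x\notin Z$, and $F=K_Z(x,\cdot)$. Put $s_Z(y)=\prod_{z\in Z}\sgn(y-z)$.
\begin{enumerate}[label=\roman*)]
\item We have $s_Z(x)s_Z(y)F(y)\ge0$ for all $y$.
\item If $I$ is one of the half-lines $(-\infty,\min Z)$ and $(\max Z,\infty)$, then
\[
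\int_I|F|\ \le\ \sqrt{24V}\ \sup_I|F|\ .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Here we treat the Gaussian $P(k)=e^{\gamma k^2}$. The general case is deduced from this argument in Appendix~\ref{app}.

Let $n=|Z|$. By \eqref{KZfinite} we have $F(y)=e^{-y^2/4\gamma}S(y)$, where $S$ is a non-trivial linear combination of $n+1$ distinct real exponentials. Such a combination has at most $n$ real zeros, counted with multiplicity. So the zeros of $F$ are the points of $Z$, and they are simple. Since $F(x)=\|F\|^2>0$, part i) follows.

Let $\lambda\in\R$. The function $S'-\lambda S$ is a combination of the same exponentials. It is non-trivial because $S$ has a zero, and so it has at most $n$ zeros. On each of the $n-1$ bounded components of $\R\setminus Z$ the quotient $S'/S$ runs from $+\infty$ to $-\infty$, so each contains an odd number of these zeros. It follows that no component of $\R\setminus Z$ contains more than one. Thus $S'/S$ is injective on every component, and its behaviour near $Z$ shows that it decreases. Consequently
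\begin{equation}\label{strong-lc}
(\log|F|)''\le-\frac1{2\gamma}\qquad\text{on }\R\setminus Z\ .
\end{equation}
A density $e^{-U}$ on an interval with $U''\ge c>0$ has variance at most $1/c$ \cite{BL}. So $\Var(|F|1_I)\le2\gamma$, and \eqref{var-sup} gives part ii).
\end{proof}

\subsection{Functions in $\Hs_Z$}

For infinite $Z$ the space $\Hs_Z$ can be zero. This does not happen under the hypotheses of Proposition~\ref{prop-zeros}.

\begin{lemma}\label{lem-rich}
Let $g\in L^\infty(\R)$ be non-zero, and suppose that $w=K*g$ vanishes on $Z$. For each $x\notin Z$ there is $F\in\Hs_Z$ with $F(x)\ne0$. For each $x\in Z$ there is $F\in\Hs_Z$ with $F'(x)\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal D\subset\Hs$ be the set of real analytic Schwartz functions $F$ such that $|\hat F(k)|P(k)^{1/2}\le Ce^{-\eta|k|}$ for some $C,\eta>0$.

\medskip\noindent
$\bullet$ \emph{$\mathcal D$ contains a non-zero function which vanishes on $Z$:}
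Let $0<\delta\le1$ and choose a real function $m\neq0$ with $\hat m\in C_c^\infty(-\delta,\delta)$. Then $F=mw$ is a non-zero real analytic Schwartz function vanishing on $Z$, and
\[
\hat F(k)=\int g(y)\left(\frac1{2\pi}\int\hat m(k-\xi)\hat K(\xi)e^{-i\xi y}\,d\xi\right)dy\ .
\]
For $|\xi-k|\le\delta$, \eqref{logP} gives $1/P(\xi)\le Ce^{2V\delta|k|}/P(k)$. Integrating by parts twice, we bound the inner integral by
\[
\frac{C}{1+y^2}\cdot\frac{(1+k^2)\,e^{2V\delta|k|}}{P(k)}\ .
\]
Since $P(k)^{-1/2}\le Ce^{-\eps|k|/2}$, we get $F\in\mathcal D$ as soon as $2V\delta<\eps/2$.

\medskip\noindent
$\bullet$ \emph{Zeros can be divided out in $\mathcal D$:}
Let $F\in\mathcal D$ and $F(x)=0$. By translation we may assume $x=0$. Then $F_1(y)=F(y)/y$ is a real analytic Schwartz function with $i\hat F_1'=\hat F$. As $|\hat F|$ is even and $P$ increases on $[0,\infty)$,
\[
|\hat F_1(k)|P(k)^{1/2}\le\int_{|k|}^\infty|\hat F(\xi)|P(\xi)^{1/2}d\xi\le C\eta^{-1}e^{-\eta|k|}\ .
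\]
So $F_1\in\mathcal D$.

\medskip

The function from the first step vanishes to finite order at $x$. By the second step we can lower this order to $0$ if $x\notin Z$, and to $1$ if $x\in Z$, without affecting the other zeros.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-zeros}}\label{sec-proof-zeros}

If $Z$ is empty, the claim holds because $K>0$ almost everywhere. Otherwise fix $x\notin Z$, and for $n>|x|$ large enough put
\[
Z_n=Z\cap[-n,n]\neq\emptyset\ ,\qquad F_n=K_{Z_n}(x,\cdot)\ ,\qquad F=K_Z(x,\cdot)\ .
\]
The subspaces $\Hs_{Z_n}$ decrease to $\Hs_Z$. Hence $F_n\to F$ in $\Hs$, and therefore uniformly on $\R$. Since $w$ vanishes on $Z_n$, formula \eqref{KZfinite} gives
\begin{equation}\label{w-rep}
w(x)=\int F_n(y)g(y)\,dy\ .
\end{equation}

Let $J_n$ be the component of $\R\setminus(Z\setminus Z_n)$ which contains $[-n,n]$. On $J_n$ the functions $s$ and $s_{Z_n}$ agree up to a global sign. By Lemma~\ref{lem-finite}\,i),
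\begin{equation}\label{good-sign}
s(x)F_n\,g=|F_n|\,|g|\qquad\text{almost everywhere on }J_n\ .
\end{equation}

We claim that $\int_{\R\setminus J_n}|F_n|\to0$. If $Z$ is bounded above, then for large $n$ nothing lies to the right of $J_n$. If not, then $b_n=\max Z_n\to\infty$, and Lemma~\ref{lem-finite}\,ii) gives
\[
\int_{b_n}^\infty|F_n|\le\sqrt{24V}\Big(\sup_\R|F_n-F|+\sup_{y>b_n}|F(y)|\Big)\longrightarrow0\ .
\]
The part to the left of $J_n$ is treated in the same way.

Now \eqref{w-rep}, \eqref{good-sign} and Fatou's lemma yield
\begin{equation}\label{key}
s(x)w(x)\ \ge\ \int|K_Z(x,y)|\,|g(y)|\,dy\qquad\text{for all }x\notin Z\ .
\end{equation}
By Lemma~\ref{lem-rich}, $K_Z(x,\cdot)$ is not the zero function. Being analytic, it is non-zero almost everywhere. So the right hand side of \eqref{key} is positive, which is the first claim.

For $z\in Z$ let $D\in\Hs_Z$ represent the functional $F\mapsto F'(z)$ on $\Hs_Z$. By Lemma~\ref{lem-rich}, $D\neq0$. For each $y$ we have $K_Z(\cdot,y)\in\Hs_Z$, and so
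\[
\lim_{x\to z}\frac{K_Z(x,y)}{x-z}=\langle K_Z(\cdot,y),D\rangle=D(y)\ .
\]
Divide \eqref{key} by $|x-z|$ and apply Fatou's lemma once more. This gives $|w'(z)|\ge\int|D||g|>0$.
\qed

\section{Solutions with prescribed sign}\label{sec-sign}

In this section we solve \eqref{P} when the sign of $\varphi$ is given. We work with $u=\varphi^p=G*\varphi$, which is real analytic. Note that $\sup|\varphi|^p\le\sup|\varphi|$, so every bounded solution satisfies $|\varphi|\le1$.

For $L\in(0,\infty]$ we say that a function is \textsl{of type $L$} if it is odd, positive on $(0,L)$ and, for $L<\infty$, periodic with period $2L$. Two examples, and two constants we will need, are
\[
e_L(t)=\sin(\pi t/L)\ ,\quad\lambda_L=e^{-\pi^2/4L^2}\quad(L<\infty)\ ,\qquad
e_\infty(t)=\erf t\ ,\quad\lambda_\infty=2^{-1/2}\ .
\]

\begin{proposition}\label{prop-sign}~
\begin{enumerate}[label=\roman*)]
\item The only strictly positive bounded solution of \eqref{P} is $\varphi=1$.
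\item For odd $p$ and $L\in(0,\infty]$, there is exactly one bounded solution $\varphi_L$ of type $L$. It satisfies $\varphi_L^{\,p}\ge\lambda_L^{p/(p-1)}e_L$ on $(0,L)$.
\item For even $p$, the solutions described in Theorem~\ref{thm-even}\,ii) exist.
\end{enumerate}
\end{proposition}

Part i) is known \cite{VV,V13}, and the proof of part ii) is the iteration of \cite[Thm.\,5]{VV}, phrased as a contraction in Thompson's metric \cite{Thompson}. We include both for completeness.

\subsection{Lower bounds}

\begin{lemma}\label{lem-lower}
There is $c_p>0$ with the following property. Let $\varphi$ be a bounded solution of \eqref{P} which is either strictly positive or of type $\infty$. Then $u\ge c_p$ on $[1,\infty)$.
\end{lemma}

\begin{proof}
In both cases we have, for $t>0$,
\[
u(t)\ge\int_0^\infty\big(G(t-s)-G(t+s)\big)u(s)^{1/p}ds\ ,
\]
and the integrand is positive. Let $I\subset[1,\infty)$ be a closed interval of length one and $m=\min_Iu>0$. For $s,t\in I$ the kernel is at least $c=G(1)-G(2)$. Hence $m\ge c\,m^{1/p}$, and we can take $c_p=c^{p/(p-1)}$.
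\end{proof}

Let $X_L$ be the set of continuous functions $u$ of type $L$ for which $\log(u/e_L)$ is bounded on $(0,L)$. It is a complete metric space with respect to
\[
d(u,v)=\sup_{(0,L)}|\log(u/v)|\ .
\]

\begin{lemma}\label{lem-XL}
Let $p$ be odd. If $\varphi$ is a bounded solution of type $L$, then $u\in X_L$.
\end{lemma}

\begin{proof}
The function $u$ is bounded and Lipschitz and vanishes at the finite endpoints of $(0,L)$. This gives $u\le Ce_L$. By Proposition~\ref{prop-zeros} with $g=\varphi$, the zeros of $u$ are simple. Together with Lemma~\ref{lem-lower} in the case $L=\infty$, this gives $u\ge ce_L$.
\end{proof}

\subsection{Rapidly oscillating signs}

For even $p$, any choice of signs in $\varphi=\pm u^{1/p}$ is compatible with $\varphi^p=u$. We will use rapidly oscillating signs to imitate a damping factor. Put
\[
r(t)=\min(1,e^t)\ ,\qquad\rho=r^{1-1/p}\ ,\qquad\delta=4^{-p/(p-1)}\ ,
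\]
and let $\mathcal C$ be the set of functions $u$ with $\delta r\le u\le1$ and Lipschitz constant at most $2$. This set is non-empty, convex, and compact for locally uniform convergence.

Given positive integers $N_1,N_2,\dots$, define $\sigma:\R\to\{\pm1\}$ as follows. On $[0,\infty)$ let $\sigma=1$. Divide $I_n=[-n,-n+1)$ into $N_n$ half-open cells of equal length. On each cell let $\sigma$ be first $+1$ and then $-1$, with the switch placed so that $\sigma-\rho$ has integral zero over the cell. Both signs occur in each cell, since $0<\rho<1$ on $(-\infty,0)$.

\begin{lemma}\label{lem-osc}
There are numbers $N_n^0$ such that, if $N_n\ge N_n^0$ for all $n$, then
\[
\big|G*\big((\sigma-\rho)u^{1/p}\big)\big|\le\delta r\qquad\text{for all }u\in\mathcal C\ .
\]
\end{lemma}

\begin{proof}
Fix $n$ and consider on $I_n$ the functions
\[
s\longmapsto G(t-s)\,u(s)^{1/p}/r(t)\ ,\qquad t\in\R\ ,\ u\in\mathcal C\ .
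\]
They have a common Lipschitz constant $\Lambda_n$, because $u\ge\delta e^{-n}$ on $I_n$ and because $G$ and $G'$ decay faster than any exponential. As $|\sigma-\rho|\le2$ and $\sigma-\rho$ has mean zero on each cell, its integral over $I_n$ against any of these functions is at most $2\Lambda_n/N_n$ in absolute value. Choose $N_n^0$ so that this is at most $2^{-n}\delta$, and sum over $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-sign}}

\emph{Part i):} Applying Lemma~\ref{lem-lower} to all translates of $\varphi$, we see that $m=\inf u>0$. The equation gives $m\ge m^{1/p}$, so $m\ge1$ and $\varphi=1$.

\medskip\noindent
\emph{Part ii):} Let $Tu=G*u^{1/p}$. On odd functions, taken to be $2L$-periodic if $L<\infty$, convolution with $G$ acts on $(0,L)$ by a Dirichlet heat kernel. It therefore preserves inequalities on $(0,L)$. On this interval we have
\[
G*e_L^{1/p}\ge G*e_L\ge\lambda_Le_L\ ,
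\]
where for $L=\infty$ we used $(G*\erf)(t)=\erf(t/\sqrt2)$ and concavity. Hence
\begin{equation}\label{T-lower}
u\ge c\,e_L\quad\Longrightarrow\quad Tu\ge c^{1/p}\lambda_Le_L\ .
\end{equation}
The bound $Tu\le Ce_L$ follows as in Lemma~\ref{lem-XL}. So $T$ maps $X_L$ to itself. It is monotone and homogeneous of degree $1/p$, which gives $d(Tu,Tv)\le d(u,v)/p$. By Banach's theorem it has a unique fixed point $u_L\in X_L$. By Lemma~\ref{lem-XL}, $\varphi_L=u_L^{1/p}$ is the only bounded solution of type $L$.

Finally, let $c$ be the largest constant with $u_L\ge ce_L$ on $(0,L)$. Then \eqref{T-lower} gives $c\ge c^{1/p}\lambda_L$, which is the stated lower bound.

\medskip\noindent
\emph{Part iii):} Choose $\sigma$ as in Lemma~\ref{lem-osc}, and for $u\in\mathcal C$ let $Tu=G*(\sigma u^{1/p})$. Then $Tu\le1$ and $|(Tu)'|\le\int|G'|=2/\sqrt\pi$. Since $r$ is non-decreasing, $G*r\ge r/2$, and so
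\[
G*(\rho u^{1/p})\ge\delta^{1/p}\,G*r\ge2\delta r\ .
\]
With Lemma~\ref{lem-osc} we obtain
\begin{equation}\label{T-bounds}
\delta r\le Tu\le G*\rho+\delta r\ .
\end{equation}
Thus $T$ maps $\mathcal C$ to itself. It is continuous by dominated convergence, so it has a fixed point $u$ by the Schauder--Tychonoff theorem.

As $p$ is even, $\varphi=\sigma u^{1/p}$ solves \eqref{P}. The function $u$ is positive and analytic, so $\varphi$ jumps exactly where $\sigma$ does and is analytic elsewhere. By \eqref{T-bounds}, $\varphi\to0$ at $-\infty$. The number $m=\liminf_{t\to\infty}u(t)$ is at least $\delta$, and it satisfies $m\ge m^{1/p}$ because $\sigma=1$ on $[0,\infty)$. Hence $m=1$, and \eqref{bvp} holds.

The last jump of $\varphi$ is at $t=0$, and the set of jumps determines the sequence $(N_n)$. Different sequences therefore give solutions which are not translates of each other.
\qed

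\section{Classification of bounded solutions}\label{sec-class}

Proposition~\ref{prop-zeros} shows that no sign patterns other than those of Section~\ref{sec-sign} occur for continuous solutions. We first deduce the general theorem and then specialise to the Gaussian kernel.

\subsection{Proofs of Theorem~\ref{thm-general} and Corollary~\ref{cor-shift}}

\subsubsection*{Proof of Theorem~\ref{thm-general}}

If $u$ is a bounded solution of \eqref{C}, then $f(u)$ is bounded and measurable. So $u$ is analytic by Section~\ref{sec-KZ}.

\medskip\noindent
\emph{Part i):} Suppose that $w=u-v$ is not identically zero. Its zeros form a locally finite set. Let $Z$ consist of those at which $w$ changes sign, and let $s$ be the locally constant extension of $\sgn w$ to $\R\setminus Z$. We have $w=K*g$ with $g=f(u)-f(v)$, and $sg\ge0$ because $f$ is non-decreasing. By Proposition~\ref{prop-zeros}, every zero of $w$ lies in $Z$ and is simple. This contradicts $w(x_0)=w'(x_0)=0$.

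\medskip\noindent
\emph{Part ii):} Let $u'(a)=0$. Since $K$ is even, $u(2a-x)$ is a bounded solution, and it has the same value and derivative at $a$ as $u$. By part i), $u$ is even about $a$. If $u$ is not constant and has more than one critical point, choose two consecutive ones $a<b$. Then $u$ is strictly monotone on $[a,b]$ and even about both endpoints. So it has minimal period $2(b-a)$, and its critical points are $a+(b-a)\mathbb Z$.
\qed

\subsubsection*{Proof of Corollary~\ref{cor-shift}}

We use the device of \cite{HR} of subtracting $du$ from both sides. By \cite[Prop.\,2.1]{HR}, if $u$ is bounded and continuous on the closed strip and analytic inside, and if
\[
u(x+i)+u(x-i)-du(x)=g(x)
\]
with $g$ bounded and continuous, then $u=\phi_d*g$, where $\hat\phi_d(k)=(2\cosh k-d)^{-1}$. Write $d=2\cos\alpha$ with $0<\alpha<\pi$. The factorisation
\[
\frac{2\cosh k-d}{2-d}=\prod_{n\in\mathbb Z}\Big(1+\frac{k^2}{(\alpha+2\pi n)^2}\Big)
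\]
shows that $K=(2-d)\phi_d$ is admissible. Thus $u$ solves \eqref{C} with the non-decreasing function $f(u)=(h(u)-du)/(2-d)$.
\qed

\subsection{Proofs of Theorems~\ref{thm-odd}, \ref{thm-even} and of Corollary~\ref{cor-static}}

\subsubsection*{Proof of Theorem~\ref{thm-odd}}

Existence and uniqueness of $\varphi_L$ is Proposition~\ref{prop-sign}\,ii). For odd $p$, equation \eqref{P} is equivalent to \eqref{C} with $u=\varphi^p$, $K=G$ and $f(u)=u^{1/p}$.

\medskip\noindent
\emph{Part i):} Let $u$ be a non-constant bounded solution. It has a zero, by Proposition~\ref{prop-sign}\,i) applied to $\pm\varphi$. If $u(z)=0$, then $-u(2z-t)$ is a solution with the same value and derivative at $z$. By Theorem~\ref{thm-general}, $u$ is odd about each of its zeros.

If there is only one zero, then $\pm u$ is of type $\infty$ after a translation. Otherwise we translate so that $0$ and $L$ are consecutive zeros, and then $\pm u$ is of type $L$. In both cases $\pm\varphi=\varphi_L$.

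\medskip\noindent
\emph{Part ii):} The zero of $u_\infty$ at $0$ is simple. A critical point $a\ne0$ would produce a second zero at $2a$, by Theorem~\ref{thm-general}\,ii). So $u_\infty$ is strictly increasing. Its limit $c>0$ at $+\infty$ satisfies $c=c^{1/p}$, hence $c=1$.

\medskip\noindent
\emph{Part iii):} Let $L<\infty$. Since $u_L$ is even about each critical point, its only critical point in $(0,L)$ is $L/2$. So $A^p=u_L(L/2)$, and the lower bound in \eqref{amplitude} follows from Proposition~\ref{prop-sign}\,ii). For the upper bound we use $\varphi_L\le A$ on $(0,L)$ and the Fourier series of $\sgn e_L$:
\[
A^p\le A\,(G*\sgn e_L)(L/2)=A\cdot\frac4\pi\sum_{n\ge0}\frac{(-1)^n}{2n+1}\lambda_L^{(2n+1)^2}\le\frac4\pi\lambda_LA\ .
\]
Also $A<1$, because $\varphi_L\le1$ and $\varphi_L$ takes negative values. By \eqref{amplitude}, $A(L)$ tends to $0$ as $L\to0$ and to $1$ as $L\to\infty$.

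The map $A$ is injective by Theorem~\ref{thm-general}\,i), applied at a maximum. To see that it is continuous, let $L_n\to L\in(0,\infty)$. The functions $u_{L_n}$ are uniformly bounded and uniformly Lipschitz. Any locally uniform limit of a subsequence is a solution, and it is of type $L$ by the lower bound in Proposition~\ref{prop-sign}\,ii). So it equals $u_L$, and $A(L_n)\to A(L)$. A continuous injection with the above limits is an increasing homeomorphism onto $(0,1)$.
\qed

\subsubsection*{Proof of Theorem~\ref{thm-even}}

Part ii) is Proposition~\ref{prop-sign}\,iii). For part i), let $\varphi\ne0$ be a bounded continuous solution. It has the same zeros as the analytic function $u=\varphi^p$, and it has constant sign between them. Let $Z$ be the set of its sign changes and $s$ its sign. Then $u=G*\varphi$ vanishes on $Z$, so Proposition~\ref{prop-zeros} gives $su>0$ on $\R\setminus Z$. But $u\ge0$, since $p$ is even. Hence $s=1$, the set $Z$ is empty, and $\varphi>0$ everywhere. By Proposition~\ref{prop-sign}\,i), $\varphi=1$.
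\qed

\subsubsection*{Proof of Corollary~\ref{cor-static}}

For even $p$ every solution is non-negative. So for all $p$ we may apply Theorem~\ref{thm-general} with $f(u)=|u|^{p-1}u$. Let $\psi$ be neither constant nor periodic. Then it has at most one critical point, and its limits at $\pm\infty$ belong to $\{0,\pm1\}$.

\medskip\noindent
$\bullet$ \emph{Both limits are zero:}
By symmetry it is enough to exclude $\psi(+\infty)=1$. In that case we can choose a sign and a number $T$ such that $w=\pm(\psi-1)$ and $g=\pm(\psi^p-1)$ satisfy $g\ge\frac32w>0$ on $[T,\infty)$. Fix $R,\omega>0$ with $\omega R<\pi$ and
\[
\kappa:=\tfrac32\int_{-R}^RG(y)\cos(\omega y)\,dy>1\ .
\]
For large $x$, the contribution of $[T+1,T+2]$ to $w(x)=(G*g)(x)$ is at least $cG(x-T-1)$. This outweighs the contribution of $(-\infty,T]$, which is $O(G(x-T))$. Hence
\[
w(x)\ge\tfrac32\int_{-R}^RG(y)w(x-y)\,dy\qquad\text{for large }x\ .
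\]
Let $\chi(x)=\cos\omega(x-x_0)$ with $x_0$ large. Let $\eta>0$ be the maximum of $\chi/w$ on the interval $|x-x_0|\le\pi/2\omega$, attained at $x_1$. Then $\chi\le\eta w$ within distance $R$ of this interval, and so $\chi(x_1)=\eta w(x_1)\ge\kappa\chi(x_1)$. This is a contradiction.

It follows that $\psi$ has exactly one critical point and no zero. We may assume $\psi>0$.

\medskip\noindent
$\bullet$ \emph{$\psi$ is a Gaussian:}
We have $\psi^p\le\frac12\psi+Ce^{-|x|}$ and $G*e^{-|x|}\le e^{1/4}e^{-|x|}$. Since $e^{1/4}<2$, iterating the equation gives $\psi\le C'e^{-|x|}$. Hence
\[
v=x\psi+\frac{p}{2(p-1)}\psi'
\]
is bounded. The identities $G*(x\psi^p)=x\psi+\frac12\psi'$ and $G*(\psi^{p-1}\psi')=\psi'/p$ give $G*(\psi^{p-1}v)=v$. For $q=v/\psi$ we therefore find
\begin{multline*}
\iint G(x-y)\,\psi(x)^p\psi(y)^p\big(q(x)-q(y)\big)^2dx\,dy\\
=2\int\psi^{p-1}v^2-2\int\psi^{p-1}v\ G*(\psi^{p-1}v)=0\ .
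\end{multline*}
So $q$ is a constant $x_0$, which means $\psi=Ae^{-(1-1/p)(x-x_0)^2}$. Inserting this into the equation gives $A^{p-1}=\sqrt p$.
\qed

\section{Discussion and outlook}\label{sec-outlook}

For odd $p$, the question in \cite{MZ} about the number of initial conditions has a simple answer within the bounded solutions. The value and the first derivative of $\varphi^p$ at one instant determine the whole solution. For even $p$ the answer depends on the regularity one imposes. There is no bounded continuous motion at all, while jumps bring in infinitely many free choices. Two directions remain open.

\subsubsection*{a) Unbounded and discontinuous solutions}

By Theorem~\ref{thm-even}, every non-constant continuous solution for even $p$ is unbounded. This agrees with the growing oscillations seen in \cite{MZ}, but we neither construct nor classify unbounded solutions. The tail estimate in Section~\ref{sec-proof-zeros} uses boundedness of $g$, and it would be interesting to find the exact growth rate at which Proposition~\ref{prop-zeros} fails. We also do not determine which sets of jumps can occur in Theorem~\ref{thm-even}\,ii).

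\subsubsection*{b) Other equations}

The equations of the closed and the open-closed $p$-adic string \cite{MS,V11} are natural next cases. The coupled system would require a version of Proposition~\ref{prop-zeros} for several functions. One may also ask whether Theorem~\ref{thm-general} holds for all even P\'olya frequency densities. We used the exponential decay of $\hat K$ to ensure that zeros are isolated and of finite order, and in Lemma~\ref{lem-rich}. It is not needed in Lemma~\ref{lem-finite}.

\appendix
\section{Appendix: proof of Lemma~\ref{lem-finite} for general kernels}\label{app}

\subsection{A comparison of variances}

The following lemma is an instance of the dispersive order of distributions, see e.g.\ \cite[Sec.\,3.B]{SS}.

\begin{lemma}\label{lem-var}
Let $h$ be integrable and log-concave, and positive and continuous on an open half-line or on $\R$, with $h=0$ elsewhere. Let $\ell$ be positive and continuous on $(b,\infty)$ and zero elsewhere. Suppose that one of the following holds:
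\begin{enumerate}[label=(\alph*)]
\item $\ell=h$ on $(b,\infty)$;
\item $h\in C^1(\R)$, and there are $a>0$ and $c>b$ such that $h'\le ah$ on $\R$, $\ell=h$ on $[c,\infty)$, and $\ell'\ge a\ell$ on $(b,c)$.
\end{enumerate}
Then $\Var\ell\le\Var h$.
\end{lemma}

\begin{proof}
In both cases $\ell\le h$, so $M_\ell:=\int\ell\le M_h:=\int h$. Define $\Psi_\ell$ on $(0,M_\ell)$ by $\Psi_\ell\big(\int_y^\infty\ell\big)=\ell(y)$, and define $\Psi_h$ likewise. We claim that
\begin{equation}\label{disp}
\frac{\Psi_\ell(\tau M_\ell)}{M_\ell}\ \ge\ \frac{\Psi_h(\tau M_h)}{M_h}\qquad\text{for }0<\tau<1\ .
\end{equation}
The slope of $\Psi_h$ is $-h'/h$, so $\Psi_h$ is concave and $\Psi_h(m)/m$ is non-increasing. This proves \eqref{disp} wherever $\Psi_\ell(\tau M_\ell)=\Psi_h(\tau M_\ell)$. That covers case (a), and in case (b) the range $\tau M_\ell\le\int_c^\infty\ell$. In the remaining range we use
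\[
\ell(y)\ge a\int_b^y\ell\quad(b<y<c)\ ,\qquad h(y)\le a\int_{-\infty}^yh\quad(y\in\R)\ .
\]
These show that $a(1-\tau)$ lies between the two sides of \eqref{disp}.

Let $Q_\ell(\tau)$ be the point $y$ with $\int_y^\infty\ell=\tau M_\ell$, and define $Q_h$ likewise. Inequality \eqref{disp} says that $|Q_\ell'|\le|Q_h'|$. Both functions are decreasing, and
$\Var\ell=\frac12\int_0^1\!\int_0^1(Q_\ell(\tau)-Q_\ell(\tau'))^2d\tau\,d\tau'$. The lemma follows.
\end{proof}

\subsection{Induction over the factors of $P$}

$\bullet$ \emph{Reduction to finitely many factors:}
Define $K_m$ by
\[
1/\hat K_m(k)=e^{(\gamma+1/m)k^2}\prod_{j\le m}(1+k^2/a_j^2)\ .
\]
By dominated convergence $\hat K_m\to\hat K$ in $L^1$. So $K_m\to K$ uniformly and, all being probability densities, also in $L^1$. For fixed $Z$ and $x$ the coefficients in \eqref{KZfinite} converge too, and both statements of Lemma~\ref{lem-finite} pass to the limit.

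We may therefore assume that $\gamma>0$ and $K=E_N*\dots*E_1*K_0$. Here $K_0$ is the centred Gaussian of variance $2\gamma$, and each $E_j$ is one of the densities
\[
E_a^\pm(y)=a\,e^{\mp ay}\,1_{\pm y>0}\ ,
\]
which have variance $a^{-2}$. The variances of all factors add up to $2V$.

Write $F=K*\mu$, where $\mu\ne0$ is a signed measure on the $n+1$ points of $Z\cup\{x\}$. Put $F_0=K_0*\mu$ and $F_j=E_j*F_{j-1}$, so that $F_N=F$. These functions are analytic and tend to zero at $\pm\infty$, as do their derivatives.

\medskip\noindent
$\bullet$ \emph{Zeros:}
If $E_j=E_a^\pm$, then
\begin{equation}\label{ode}
\big(e^{\pm ay}F_j\big)'=\pm a\,e^{\pm ay}F_{j-1}\ ,\qquad e^{\pm ay}F_j(y)\to0\quad\text{as }y\to\mp\infty\ .
\end{equation}
By Rolle's theorem, $F_{j-1}$ has at least as many real zeros as $F_j$, counted with multiplicity. Now $F_N$ has $n$ distinct zeros, while $F_0$ has at most $n$, as in the Gaussian case. So every $F_j$ has exactly $n$ zeros. They are simple, and those of $F_{j-1}$ are precisely the ones provided by Rolle's theorem. Since $F(x)=\|F\|^2>0$, this proves part i).

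Let $b_j$ be the largest zero of $F_j$, and put $\ell_j=|F_j|\,1_{(b_j,\infty)}$. If $E_j=E_a^+$, then $b_{j-1}<b_j$. If $E_j=E_a^-$, then $b_{j-1}>b_j$, and $b_{j-1}$ is the only zero of $F_{j-1}$ in $(b_j,\infty)$.

\medskip\noindent
$\bullet$ \emph{Each $\ell_j$ is log-concave:}
The derivation of \eqref{strong-lc} applies to $F_0$, with $Z$ replaced by the zero set of $F_0$. So for every $\lambda\in\R$ the function $F_0'-\lambda F_0$ has at most $n+1$ zeros, counted with multiplicity. By the Rolle argument above, the same is true of $F_j'-\lambda F_j$. At least $n-1$ of these zeros lie between zeros of $F_j$, which leaves at most two for $(b_j,\infty)$.

In fact there is at most one. If $\lambda\le0$, then $e^{-\lambda y}F_j\to0$ at $-\infty$, so another zero lies to the left of all zeros of $F_j$. If $\lambda>0$, then $F_j'/F_j-\lambda$ is positive just to the right of $b_j$, and it is negative for large $y$ because $F_j\to0$. So it has an odd number of zeros in $(b_j,\infty)$. Thus $F_j'/F_j$ is injective on $(b_j,\infty)$. As it tends to $+\infty$ at $b_j$, it decreases.

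\medskip\noindent
$\bullet$ \emph{The variances satisfy $\Var\ell_j\le\Var\ell_{j-1}+\Var E_j$:}
Suppose first that $E_j=E_a^+$. Integrating \eqref{ode} from $b_j$ gives
\[
\ell_j=E_a^+*\big(\ell_{j-1}1_{(b_j,\infty)}\big)\ .
\]
The claim follows from Lemma~\ref{lem-var}\,(a), since variances add under convolution.

Now suppose that $E_j=E_a^-$, and put $c=b_{j-1}$ and $h=E_a^-*\ell_{j-1}$. This is a convolution of log-concave functions, hence log-concave \cite{Prekopa}. It satisfies $h'=a(h-\ell_{j-1})\le ah$, and $h=\ell_j$ on $[c,\infty)$. On $(b_j,c)$ the functions $F_j$ and $F_{j-1}$ have opposite signs, so \eqref{ode} gives $\ell_j'\ge a\ell_j$ there. By Lemma~\ref{lem-var}\,(b),
\[
\Var\ell_j\le\Var h=\Var\ell_{j-1}+a^{-2}\ .
\]

\medskip\noindent
$\bullet$ \emph{Conclusion:}
As in the Gaussian case, $\Var\ell_0\le2\gamma$. Hence $\Var\ell_N\le2V$, and \eqref{var-sup} proves part ii) for $I=(\max Z,\infty)$. The other half-line follows by reflection.
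\qed

\end{document}
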